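\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unfolding polytopes: nets, caps, traps, overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every ridge unfolding of a convex polytope without obtuse dihedral angles is a net, extending the known results for cubes and simplices. In the other direction, for each $n\ge 4$ we construct a convex $n$-polytope that has no net at all, and none of whose projective images has one. The number of pieces needed to avoid overlap can even be linear in the number of facets.
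\end{abstract}

\maketitle

\section{Introduction}

Drawings of polyhedra cut along edges and laid flat go back to D\"urer, and Shephard \cite{sh} asked whether every convex polyhedron can be laid flat in one piece without overlap. Ghomi \cite{gh} proved that this is always possible after a suitable affine transformation. Tarasov \cite{ta} and Barvinok and Ghomi \cite{bg} found counterexamples when geodesics are used in place of edges. Very recently, Barish \cite{ba} refuted the three-dimensional conjecture with a computer-assisted proof. (We rely on the account in \cite{mw} for this, and nothing below depends on it.)

The same question makes sense for a convex $n$-polytope. A \emph{ridge unfolding} cuts its boundary along faces of codimension two, the \emph{ridges}, and develops the facets into $\R^{n-1}$ in one connected piece. It is a \emph{net} if no two facets overlap in their interiors. A counterexample does not simply pass to higher dimensions by taking prisms, since every right prism has a net: attach all the sides to the bottom, and the top to one side.

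Miller and Pak \cite{mp} showed that overlap can be avoided in every dimension if cuts may cross facets. For ridge unfoldings, attention has centered on regular polytopes. Horiyama and Shoji \cite{hs} verified that every unfolding of a Platonic solid is a net, and DeSplinter, Devadoss, Readyhough, and Wimberly \cite{ddrw} proved this for the $n$-cube. Devadoss and Harvey \cite{dh} did so for the regular simplex and the $4$-orthoplex, and they asked for conditions that guarantee this \emph{all-net} property. The other regular polytopes of dimension $n\ge4$ have overlapping unfoldings \cite{dh,dhr}. We know of no earlier example of a convex polytope of dimension $n\ge 4$ whose unfoldings \emph{all} overlap.

This paper treats both extremes. Section~\ref{s:roll} gives a condition on facet normals that guarantees the all-net property; it holds whenever no dihedral angle is obtuse. The remaining sections prove the main result, Theorem~\ref{t:main}: \emph{for every $n\ge4$, there is a convex $n$-polytope none of whose projective images has a net.} By Ghomi's theorem, the range $n\ge 4$ is best possible. Section~\ref{s:caps} reduces the problem to linear inequalities on a nearly flat cap. Section~\ref{s:trap} builds a device that forces some of these inequalities to be equalities, and Section~\ref{s:ties} forces too many of them. No computer calculation is used.

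\section{Rolling and Reflecting} \label{s:roll}
\subsection{}

Let $P$ be a convex $n$-polytope whose facets $F_i$ lie in hyperplanes $H_i$. Write $h_i$ for the signed distance to $H_i$ that is nonnegative on $P$, and $\nu_i$ for its gradient, the inner unit normal. An unfolding is given by a spanning tree of the adjacency graph of the facets, whose edges are the uncut ridges. Likewise, a spanning forest with $k$ trees cuts the boundary into $k$ pieces.

\begin{defn}
For adjacent facets $F_i$ and $F_j$, the \emph{roll} of $H_j$ onto $H_i$ is the map
\begin{equation} \label{e:roll}
\varphi_{ij}(x) \ = \ x \ - \ h_i(x)\,\frac{\nu_i+\nu_j}{1+\langle \nu_i,\nu_j\rangle}\,, \qquad x\in H_j \,.
\end{equation}
\end{defn}

This is the restriction to $H_j$ of the reflection in the hyperplane $h_i+h_j=0$. So it is an isometry onto $H_i$ that fixes the common ridge. Since $h_j(\varphi_{ij}(x))=-h_i(x)$, it places $F_j$ on the side of that ridge opposite to $F_i$. If one facet is held fixed, the position of any other facet in an unfolding is therefore found by composing the rolls along the path between them.

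\subsection{}

The proofs for the cube \cite{ddrw} and the regular simplex \cite{dh} both show that a path never comes back across the first ridge it crosses. Formula \eqref{e:roll} explains when this must happen.

\begin{thm} \label{t:allnet}
Suppose that $\langle \nu_k,\nu_i+\nu_j\rangle\le 0$ whenever $F_i$ and $F_j$ are adjacent and $k\ne i,j$. Then every ridge unfolding of $P$ is a net. In particular, this holds if no dihedral angle of $P$ is obtuse.
\end{thm}

\begin{proof}
Let $F_0,\dots,F_r$ be a path in the tree, with $r\ge1$. Take $x_r$ in the relative interior of $F_r$, and put $x_{q-1}=\varphi_{q-1,q}(x_q)$. We claim that $h_k(x_q)>0$ for all $0\le k<q$. This is clear for $q=r$. If it holds for $q$, then $h_{q-1}(x_q)>0$, so \eqref{e:roll} and the hypothesis give $h_k(x_{q-1})\ge h_k(x_q)>0$ for $k<q-1$. The claim follows, and hence $h_1(x_0)=-h_0(x_1)<0$. Thus $x_0\notin F_0$.

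By a theorem of Coxeter \cite{co}, a polytope without obtuse dihedral angles is an orthogonal product of simplices. Two of its facets are then either adjacent or parallel, so $\langle\nu_i,\nu_k\rangle\le0$ for all $i\ne k$.
\end{proof}

\begin{exmp}
Theorem~\ref{t:allnet} covers cubes, regular simplices, all other non-obtuse simplices, and orthogonal products of these. It also covers the regular octahedron, whose dihedral angles are obtuse.
\end{exmp}

\section{Caps and Colors} \label{s:caps}
\subsection{}

From now on, let $n\ge4$ and $m=n-1$. Write points of $\R^m$ as $x=(s,y)$ with $s\in\R$. The \emph{slope} of an affine function $\ell_i$ is $p_i=\partial\ell_i/\partial s$.

Let $f$ be the maximum of finitely many affine functions. One of them is \emph{active} at $x$ if it equals $f$ there. Its \emph{cell} is the set where it is active, provided this set has interior, and we use the same name for a function and its cell. The cells correspond to the facets of the epigraph of $f$. Two cells are \emph{adjacent} if they share a \emph{wall} of dimension $m-1$. This happens whenever they are the only two functions active at some point.

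\begin{defn}
Start with the maximum of $n$ linear functions whose gradients are the vertices of an $m$-simplex. A \emph{cap} is obtained by adding finitely many affine functions, each exceeding this maximum only on a bounded set. The $n$ original cells are \emph{outer}, and all other cells are bounded. A \emph{rooted forest} is a spanning forest of the adjacency graph of the cells in which every tree contains an outer cell. Its trees, at most $n$ in number, are called \emph{colors}.
\end{defn}

Given a rooted forest, assign an affine function $g_i$ to each cell so that
\begin{equation} \label{e:shift}
g_j-g_i \ = \ \tfrac12\,(p_i+p_j)(\ell_j-\ell_i) \qquad \text{for each edge $ij$ of the forest.}
\end{equation}
This determines $g_j-g_i$ for any two cells of the same color, and summing along a path gives
\begin{equation} \label{e:deriv}
\partial(g_j-g_i)/\partial s \ = \ \tfrac12\,(p_j^2-p_i^2)\,.
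\end{equation}

\begin{defn}
A rooted forest is \emph{monotone} if $g_i\le g_j$ on the wall between any two adjacent bounded cells of the same color with $p_i<p_j$.
\end{defn}

When the cap is squeezed nearly flat, $g_i$ will measure how far cell $i$ moves in the $s$-direction as it unfolds. Since cell $j$ lies on the side of larger $s$, monotonicity says that cuts open up. The idea of reading overlap from such a first-order condition is due to Tarasov \cite{ta} and is developed in \cite{bg}. Squeezing by different amounts in different directions is in the spirit of \cite{gh}.

\subsection{}

A \emph{projective image} of a polytope is its image under a projective transformation whose denominator is positive on the polytope.

\begin{prop} \label{p:reduce}
Suppose some cap on $\R^m$ has no monotone rooted forest. Then there is a constant $c$ such that, for each $k\ge1$, some convex $n$-polytope $P$ with at most $ck$ facets has the following property. In every projective image of $P$, every spanning forest with at most $k$ trees has a tree that unfolds with overlap.
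\end{prop}

\begin{proof}
{\bf Step 1}: \emph{Construct the polytope.} Let $\A$ be the $(n+1)$-dimensional space of affine functions on $\R^n$, and let $N=\binom{n+1}{2}$. Take a polytope $B$ with $k+n+N$ facets. For each facet, choose its defining inequality $t\ge0$ and a function $\sigma\in\A$ that changes sign on it. After a generic perturbation, any $n+1$ of the functions $t$ span $\A$, and any $N$ of the products $t\wedge\sigma$ span $\Lambda^2\A$.

For each facet, complete $t,\sigma$ to coordinates $t,\sigma,y_1,\dots,y_{m-1}$ centered in its relative interior. Scale them so that the point $(0,0,y)$ is in that relative interior whenever $(s,y)$ is in a bounded cell of the cap $f$. Put $y_0=1$, and write $\ell_i=p_is+\sum_{r\ge0} q_{ir}y_r$. Now replace $t\ge0$ by $t\ge\eps^2f(\sigma/\eps,y)$, that is, by the inequalities
$$z_i \ = \ t-\eps p_i\sigma-\eps^2\textstyle\sum_r q_{ir}y_r \ \ge \ 0\,.$$
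For small $\eps$, this gives a polytope $P$ with a copy of the cap in place of each facet of $B$. The bounded cells of a copy have no neighbors outside that copy.

\medskip
{\bf Step 2}: \emph{Choose a copy.} Fix a projective image, with denominator $w\in\A$, and a forest with at most $k$ trees. For $\xi\in\A$, the quotient $\xi/w$ is an affine function on the image. Taking inner products of gradients defines a positive semidefinite form of rank $n$ on $\A$, and hence seminorms on $\A$ and $\Lambda^2\A$.

Set aside the $n$ copies with the smallest $|t|$ and the $N-1$ copies with the smallest $|t\wedge\sigma|$. By the spanning properties, every other copy satisfies
$$|\sigma|,\ |y_r| \ \le \ C\,|t| \qquad\text{and}\qquad |t\wedge y_r| \ \le \ C\,|t\wedge\sigma| \qquad (r\ge0),$$
where $C$ depends neither on $\eps$ nor on the image. At least $k+1$ copies remain. In one of them, no tree consists only of bounded cells of that copy. The forest restricts to a rooted forest on this copy, and that forest is not monotone. So there are adjacent bounded cells $i,j$ of one color, with $p_i<p_j$, and a point $x$ in the relative interior of their wall where $g_j(x)<g_i(x)$. The cap has finitely many forests, so $x$ can be taken from a fixed finite set.

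\medskip
{\bf Step 3}: \emph{Find the overlap.} Rescale the image so that $|t|=1$. Write $\xi^\perp=\xi-\langle\xi,t\rangle t$ and $\kappa=|\sigma^\perp|$. Then $0<\kappa\le C$ and $|y_r^\perp|\le C\kappa$. All error terms below depend only on $C$ and the cap.

We work in homogeneous coordinates, so points are rays in the dual of $\A$. Use $s'=\sigma^\perp/\eps$ and $y_r'=y_r^\perp$, for $r\ge0$, as coordinates on each hyperplane $z_e=0$ of the copy. After dividing $z_e$ by a factor $1+O(\eps)$, we have $z_e=t-\eps^2\ell_e'$. Here $\ell_e'$ is a multiple $1+O(\eps)$ of the linear function $p_es'+\sum q_{er}y_r'$. Moreover,
$$\langle z_e,z_{e'}\rangle=1+O(\eps^2), \qquad \langle\sigma^\perp,z_e\rangle=-\eps\kappa^2\big(p_e+O(\eps)\big), \qquad \langle y_r^\perp,z_e\rangle=O(\eps\kappa^2)\,.$$
By \eqref{e:roll}, the roll $\varphi_{ee'}$ changes the value of any $\xi\in\A$ by
$$-\,h_e\,\frac{\langle\xi,h_e+h_{e'}\rangle}{1+\langle h_e,h_{e'}\rangle}\,, \qquad\text{where } h_e=z_e/|z_e|\,.$$
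On the hyperplane $z_{e'}=0$ we have $z_e=\eps^2(\ell'_{e'}-\ell'_e)$. So on bounded sets, this roll adds
$$\eps^2\kappa^2\big(\tfrac12(p_e+p_{e'})(\ell_{e'}-\ell_e)+O(\eps)\big)$$
to $s'$, and adds $O(\eps^3\kappa^2)$ to each $y'_r$. Composing along the path from $j$ to $i$ adds $\eps^2\kappa^2(g_j-g_i+O(\eps))$ to $s'$, with the same bound for $y_r'$.

Take a point within $O(\eps)$ of $x$, with $y_0'=1$, at which $\ell_i'=\ell_j'$. It lies on the ridge between the facets $i$ and $j$. Carry it along with facet $j$ while facet $i$ stays fixed. At its image,
$$\ell'_j-\ell'_i \ = \ \eps^2\kappa^2\big((p_j-p_i)(g_j-g_i)(x)+O(\eps)\big) \ < \ 0\,,$$
and the inequalities of all other facets still hold strictly. Thus a point of facet $j$ lands in the interior of facet $i$. One small value of $\eps$ serves for all images and all forests.
\end{proof}

\subsection{}

Monotonicity says nothing about cells of different colors, so we need a place where only one color occurs. A vertex of an $n$-dimensional polyhedron is \emph{simple} if it lies on exactly $n$ facets. In a coloring of the facets, a vertex is \emph{monochromatic} if its facets all have the same color.

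We use the standard connected sum operation \cite{rg}. Let $K$ be a simple polytope with a vertex $v$, presented by inequalities $x_i\ge0$ and $\langle c,x\rangle\le1$ with $v=0$. For small $\beta>0$, the map $x\mapsto x/(\sum x_i-\beta)$ takes the part of $K$ where $\sum x_i>\beta$ to the positive orthant cut by the inequalities $\sum(1-\beta c_i)x_i\ge1$. A small affine copy of these cuts can be made at any simple vertex of another polyhedron, matching the facets there with those at $v$ in any order. We say that $(K,v)$ is \emph{inserted} at that vertex. The newly created vertices are those of $K$ other than $v$.

Facet colorings without monochromatic vertices are studied in dual form in \cite{bdl,ln}. Lee and Nevo \cite{ln} also use paths that are forced to alternate in color. We need polytopes in every dimension, so we give a direct construction.

\begin{lem} \label{l:two}
For each $n\ge4$, there is a simple $n$-polytope $K$ with a vertex $v$ such that every $2$-coloring of the facets has a monochromatic vertex other than $v$.
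\end{lem}

\begin{proof}
Let $Q$ be a simple polytope with a facet $Y$ given by $\alpha\ge0$. The \emph{wedge} over $Y$ is the simple polytope $\{(y,s): y\in Q,\ |s|\le\alpha(y)\}$. It has two facets $U$ and $W$, given by $s=-\alpha$ and $s=\alpha$, in place of $Y$. Each vertex of $Q$ not on $Y$ yields one vertex on $U$ and one on $W$.

\medskip
{\bf Step 1}: \emph{Handle two red and two blue facets in dimension four.} Take a tetrahedron with facets $Z,X_1,X_3,X_5$. Truncate the vertices $ZX_1X_3$, $ZX_3X_5$, $ZX_5X_1$ by facets $X_2$, $X_4$, $Y$, and form the wedge over $Y$. Let $\lambda(y)$ be a small affine function with opposite signs at the ends of the edge $Z\cap Y$. Replace the inequality $z\ge0$ of $Z$ by $z\ge\gamma|s-\lambda|$, for small $\gamma>0$. This splits $Z$ into a facet $U'$ where $s\le\lambda$ and a facet $W'$ where $s\ge\lambda$. The resulting simple polytope $G$ has a vertex $v=UU'WW'$, as well as the vertices
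$$UU'X_iX_{i+1}, \qquad WW'X_iX_{i+1} \qquad (1\le i\le4), \qquad UX_1X_3X_5, \qquad WX_1X_3X_5\,.$$
If $U,U'$ have one color and $W,W'$ have the other, one of these ten is monochromatic. Indeed, avoiding the first eight makes $X_1,\dots,X_5$ alternate, so that $X_1,X_3,X_5$ agree.

\medskip
{\bf Step 2}: \emph{Handle three facets of one color.} At a simple vertex $F_1F_2F_3F_4$, truncate by a facet $F$, and then truncate $F_2F_3F_4F$ by a facet $F'$. Insert $(G,v)$ at $F_1F_2F_4F$ and at $F_2F_3FF'$, matching $U,U'$ with the first two facets listed. Suppose that $F_1,F_2,F_3$ are red and that no new vertex is monochromatic. The vertex $F_1F_2F_3F$ makes $F$ blue. The first copy of $G$ then makes $F_4$ red, and the vertex $F_2F_3F_4F'$ makes $F'$ blue. The second copy of $G$ gives a contradiction.

Now truncate all five vertices of a $4$-simplex. Apply this procedure at one end of each of the ten original edges, with $F_1,F_2,F_3$ the facets containing that edge. Three of the five original facets always agree. So the lemma holds for $n=4$, with $v$ any untouched vertex.

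\medskip
{\bf Step 3}: \emph{Raise the dimension.} Given $(K,v)$ in dimension $n$, truncate $v$ by a facet $Y$, and let $G'$ be the wedge over $Y$. Whenever $U$ and $W$ differ in color, $G'$ has a monochromatic vertex outside $U\cap W$. Take an $(n+1)$-cube with a vertex $o$ on facets $F_0,\dots,F_n$. Choose distinct neighbors $o_1,\dots,o_n$ of $o$ with $o_i\in F_0\cap F_i$. Insert $G'$ at each $o_i$, using a vertex of $U\cap W$ and matching $U,W$ with $F_0,F_i$. Either $o$ is monochromatic or some $F_i$ differs from $F_0$. So the vertex opposite $o$ serves as the new $v$.
\end{proof}

\begin{prop} \label{p:mono}
There is a cap with a finite set $V$ of simple vertices of its epigraph that has the following property. Make any further cuts in small disjoint neighborhoods of the vertices in $V$. Then for every rooted forest, there is some $v\in V$ such that all cells created near $v$ have the same color.
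\end{prop}

\begin{proof}
Begin with the $n$ outer cells, and insert the polytope of Lemma~\ref{l:two} at their common vertex. Insert it again at every vertex just created, and continue for $n-1$ rounds in all. Let $V$ be the set of vertices created in the last round.

A cell created near a vertex, at any later stage, is joined in the forest to an outer cell. The path must pass through one of the $n$ facets that met at this vertex, so the cell has one of their colors. If these facets carry more than one color, apply Lemma~\ref{l:two} to one such color versus the rest. This gives a vertex of the next round with fewer colors. So some $v\in V$ is monochromatic, and all cells created near it inherit its color.
\end{proof}

\section{Rings and Traps} \label{s:trap}
\subsection{}

We first find a cycle of cells that opens the wrong way wherever it is cut. Let $R$ be the graph on $15$ nodes formed by the two paths
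$$0,\ 1^\pm,\ 2^\pm,\ 3^\pm,\ 4,\ 5^\pm,\ 6^\pm,\ 7^\pm,\ 8\,,$$
one \emph{positive} and one \emph{negative}. It consists of two octagons sharing the node $4$. Nodes other than $0$ and $8$ are \emph{interior}. Orient each octagon to go out along the positive path and back along the negative one.

Use coordinates $(u,v,w)$ on $\R^{m-1}$, with $w\in\R^{m-3}$. To a node $k$ equal to $j$ or $j^\pm$, assign a \emph{rank} and the function
$$\psi_k \ = \ 2ju-j^2+\chi_k v\,.$$
Table~\ref{t:ring} gives the values for the first octagon. The second octagon is obtained by adding $4$ to each label and $16$ to each rank, keeping $\chi_k$. Rank increases along both paths. The \emph{weight} $\omega_k$ of a node in an octagon is the rank of the next node minus the rank of the previous one.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|rrrrrrrr}
node $k$ & $0$ & $1^+$ & $2^+$ & $3^+$ & $4$ & $3^-$ & $2^-$ & $1^-$\\ \hline
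rank & $0$ & $5$ & $6$ & $13$ & $16$ & $11$ & $10$ & $3$\\
$\chi_k$ & $0$ & $14$ & $1$ & $1$ & $0$ & $-1$ & $-1$ & $12$\\
$\omega_k$ & $2$ & $6$ & $8$ & $10$ & $-2$ & $-6$ & $-8$ & $-10$
\end{tabular}
\medskip
\caption{The first octagon.}
\label{t:ring}
\end{table}

The total weights for $j=0,\dots,4$ are $2,-4,0,4,-2$, a sequence orthogonal to $1$, $j$, and $j^2$. Also $\sum\omega_k\chi_k=-4$. Thus, on either octagon,
\begin{equation} \label{e:ring}
\sum\omega_k \ = \ 0 \qquad\text{and}\qquad \sum\omega_k\psi_k \ = \ -4v\,.
\end{equation}

At $(j+\frac12,0,0)$, the largest functions are exactly those with labels $j$ and $j+1$. Furthermore, $\psi_{j^+}-\psi_{j^-}=2v$. So each edge of $R$ has a nearby \emph{witness}, a point where its two functions are equal and exceed all the others. We have $v>0$ at the witness of a positive edge, and $v<0$ at the witness of a negative edge.

\begin{lem} \label{l:fence}
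There are finitely many affine functions $\phi_r$ on $\R^{m-1}$, with maximum $\phi$, such that:
\begin{enumerate}
\item At each witness, the two functions of its edge exceed $\phi$.
\item On the line $v=0$, $w=0$, the function $\psi_0$ exceeds $\phi$ and all other $\psi_k$ for $u\le0$. The same holds for $\psi_8$ when $u\ge8$.
\item The sets $\Lambda_k=\{\psi_k\ge\phi\}$ are disjoint for nonadjacent nodes, and bounded for interior nodes.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\frac12(\psi_k+\psi_l)+\beta$ for each nonadjacent pair $k\ne l$, together with
$$u-M, \qquad 15u-M, \qquad 8u\pm100v-M, \qquad 8u\pm100w_i-M\,.$$
For small $\beta>0$ and large $M$, statement (1) holds. So does (2), because $\psi_0$ and $\psi_8$ exceed the other $\psi_k$ by at least $1$ on those rays. The averages make the sets disjoint. The gradients of the displayed functions span a cross-polytope, which has the gradient of each interior $\psi_k$ in its interior since $\frac67+\frac{14}{100}<1$. This gives boundedness.
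\end{proof}

\subsection{}

Next we hide these octagons between two families of cells, one of very low slope and one of very high slope. Let $a,b,c,d$ be linear functions on $\R^m$, with $b-a$, $c-a$, $d-a$ independent and with slopes $p_a<p_b<p_c<p_d$.

The construction must not disturb certain other points. So let $X$ be a finite set of points, each with a height $f(x)\ge\max(a,b,c,d)(x)$. Assume that $a=f$ somewhere on $X$, and that $b=f>\max(c,d)$ at every such point. Similarly, assume that $d=f$ somewhere on $X$, and that $c=f>\max(a,b)$ at every such point.

\begin{prop} \label{p:trap}
There is a finite set of affine functions, called a \emph{trap}, whose members lie as close as desired to convex combinations of $a$ and $d$. It consists of \emph{lower} functions, \emph{upper} functions, and a function $C_k$ for each node of $R$. Count $a$ as a lower function and $d$ as an upper one. The cells of the maximum of $a,b,c,d$ and the trap satisfy the following:
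\begin{enumerate}
\item The slope of $C_k$ lies in $(p_b,p_c)$ and is an increasing affine function of its rank.
\item An interior cell $C_k$ meets only lower cells, upper cells, and its neighbors in $R$.
\item Each edge of $R$ is a wall. At some point of this wall, the sum $\sum\omega_kC_k$ over its octagon is negative if the edge is positive, and positive if the edge is negative.
\item The cell $b$ is adjacent to $C_0$, and $C_8$ is adjacent to $c$.
\item There is a chain of adjacent cells with increasing slopes from each lower cell to $a$, and from $d$ to each upper cell.
\item The linear part of each new function is less than $f$ on $X$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1}: \emph{Define the functions.} Choose slopes $p_k$ as in (1). For each slope $p_i$, put $\theta_i=(p_i-p_a)/(p_d-p_a)$. The linear functions
$$y_b=(1-\theta_b)a+\theta_bd-b \qquad\text{and}\qquad y_c=(1-\theta_c)a+\theta_cd-c$$
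are independent and do not involve $s$. Choose affine coordinates $(u,v,w)$ for $y$ such that $y_b=N+u+v$ and $y_c=N-u+v$. Take $N>8$ so large that both are positive on every interior $\Lambda_k$, and so at every witness.

At the points of $X$ where $a=f$, the function $c+d-2a$ is negative and $b-a$ vanishes. Some combination of the two does not involve $s$ and is negative at these points. Hence there is an affine function $\lambda(y)$ such that the linear part of every $\lambda+\phi_r$ is negative there. Choose $\mu(y)$ in the same way for the points where $d=f$. Make the constant terms so large that all $\lambda+\psi_k$ and $\mu+\psi_k$ are positive at the witnesses and on the segment $|u|\le N+1$, $v=0$, $w=0$.

For small $\delta>0$, put $A=a+\delta\lambda$ and $D=d+\delta\mu$, and define
$$L_r=A+\delta\phi_r\,, \qquad U_r=D+\delta\phi_r\,, \qquad C_k=(1-\theta_k)A+\theta_kD+\delta\psi_k\,.$$
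The $L_r$ are the lower functions and the $U_r$ are the upper ones. Statement (6) holds for $L_r$ where $a=f$, and for $U_r$ where $d=f$, by the choice of $\lambda$ and $\mu$. In all other cases it holds because $\delta$ is small, since $a$ and $d$ never both equal $f$ on $X$.

\medskip
{\bf Step 2}: \emph{Verify (2), (3), and (4).} The identity
$$C_k-(1-\theta_k)L_r-\theta_kU_r \ = \ \delta(\psi_k-\phi_r)$$
shows that $C_k$ can be active only over $\Lambda_k$. So nonadjacent nodes have disjoint cells. For interior $k$, the coordinate $y$ is bounded on the cell, and the inequalities $C_k\ge L_r$ and $C_k\ge U_r$ give $a-d=O(\delta)$. The cell is therefore bounded, and on it $C_k-b=y_b+O(\delta)$ and $C_k-c=y_c+O(\delta)$ are positive. This proves (2).

The hyperplane $A=D$ is parametrized by $y$. On it, over a bounded set, subtracting $A$ turns the functions $C_k$, $L_r$, $U_r$, $a$, $d$, $b$, $c$ into
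$$\delta\psi_k, \quad \delta\phi_r, \quad \delta\phi_r, \quad -\delta\lambda, \quad -\delta\mu, \quad -y_b+O(\delta), \quad -y_c+O(\delta)\,.$$
Over a witness, only the two functions of its edge are active, and $\sum\omega_kC_k=-4\delta v$ by \eqref{e:ring}. This proves (3). Over the segment $-N-1\le u\le0$, $v=0$, $w=0$, the function $C_0$ exceeds all others except possibly $b$. Since $C_0-b=N+u+O(\delta)$ changes sign there, $b$ is adjacent to $C_0$. The segment $8\le u\le N+1$ does the same for $C_8$ and $c$.

\medskip
{\bf Step 3}: \emph{Tilt to obtain (5).} So far all lower functions have slope $p_a$, the smallest slope present. For very negative $s$, they therefore display the cells of $\max_r(0,\lambda+\phi_r)$ on $\R^{m-1}$. These cells have a connected adjacency graph. The cell of $0$, which corresponds to $a$, is among them, since the linear parts of the $\lambda+\phi_r$ are all negative in some direction. Discard each $L_r$ without a cell in this graph, which does not change the maximum.

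Now subtract $\gamma e_rs$ from $L_r$, where $e_r$ is its distance from $a$ in the graph and $\gamma>0$ is small. Treat the upper functions symmetrically, increasing their slopes. Existing walls persist, so shortest paths in the two graphs give (5). Statements (3), (4), and (6) follow from finitely many strict inequalities, and (2) from strict inequalities on bounded cells. All of them survive for small $\gamma$.
\end{proof}

\section{Ties and Overlaps} \label{s:ties}
\subsection{}

We place the traps at vertices arising from the moment curve. The polynomial $p(\tau)=\tau^3-3\tau$ maps each of $(-2,-1)$, $(-1,1)$, and $(1,2)$ monotonically onto $(-2,2)$. Fix four disjoint closed intervals of positive length in $(-2,2)$, called \emph{bands}. For each band, choose seven parameters:
\begin{enumerate}
\item the two in $(-2,-1)$ that map to its endpoints, forming a \emph{window};
\item the two in $(1,2)$ that map to its endpoints, forming a second window;
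\item three parameters $\tau_1<\tau_2<\tau_3$ in $(-1,1)$ that map into its interior, forming two \emph{links} $\{\tau_1,\tau_2\}$ and $\{\tau_2,\tau_3\}$.
\end{enumerate}
Each window and each link is a consecutive pair among the $28$ parameters. To each parameter, assign the function
$$m_\tau(x) \ = \ p(\tau)\,s+\tau y_1+\tau^2y_2-\tau^4\,.$$
Any four of these have affinely independent gradients.

Given two disjoint consecutive pairs, the monic quartic with these four roots is positive at all other parameters. There is a point $x$ at which $m_\tau(x)$, as a polynomial in $\tau$, is a constant minus this quartic. Exactly four functions are active there. Choose such a \emph{test point} for each window and link in the same band, and for each two windows in different bands. Test points of the second kind are called \emph{sites}.

Take the cap of Proposition~\ref{p:mono}. Cut off each $v\in V$ by one affine function $\ell$, and pick $x_v$ in the interior of its cell. Replace $\ell$ by the \emph{cluster} of $28$ functions
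$$\ell(x)+\beta\, m_\tau\big((x-x_v)/\alpha\big)\,.$$
First take $\alpha>0$ so small that the rescaled test points lie inside the cell of $\ell$, and then take $\beta>0$ small. The cluster cuts only near $v$, has the same four functions active at each test point, and has its slopes ordered as the values $p(\tau)$. Call the resulting cap $f_0$.

At a site, the active functions form a window $\{a,b\}$ and a window $\{c,d\}$, with $p_a<p_b<p_c<p_d$. Move the origin to the corresponding point of the graph of $f_0$. Let $X$ be the set of other test points in the cluster, with heights given by $f_0$. The hypotheses of Proposition~\ref{p:trap} hold, since a test point involving one member of a window involves both. Add a trap that cuts only near $v$, and shrink it toward the site by multiplying its constant terms by $\eta>0$. Doing this at all sites gives a cap $f_\eta$.

At $\eta=0$, each trap function equals $f_0$ at its own site and is smaller at all other test points, by (6). So the following hold for small $\eta$:
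\begin{enumerate}
\item[(i)] Near a site, the cells of $f_\eta$ are those of Proposition~\ref{p:trap}, shrunk by the factor $\eta$.
\item[(ii)] In a fixed neighborhood of any other test point, the cells are those of $f_0$.
\item[(iii)] Suppose two test points share exactly two active functions of $f_0$. Then each interior point of the segment between them has a fixed neighborhood where only these two functions are active.
\end{enumerate}
For (iii), note that at $\eta=0$ every other function is at most these two at both ends, and is strictly smaller at one end.

\subsection{}

Suppose that $f_\eta$ has a monotone rooted forest for each $\eta$ in a sequence tending to zero. Passing to a subsequence, assume that the forest is always the same. By Proposition~\ref{p:mono}, some cluster lies in a single color, together with all its traps. We work only in this cluster.

Normalize the functions $g_i$ so that one of them vanishes. By \eqref{e:shift}, they converge as $\eta\to0$, and \emph{from now on $g_i$ denotes the limit}. The limits satisfy \eqref{e:shift} and \eqref{e:deriv}, with the trap functions taken at $\eta=0$. Moreover, if $p_i<p_j$ and $x$ is a limit of points on the wall between $i$ and $j$, then $g_i(x)\le g_j(x)$.

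\begin{defn}
A window or link $\{i,j\}$ is \emph{tied} at $x$ if $g_i(x)=g_j(x)$. It is \emph{closed} if $g_j-g_i=\frac12(p_i+p_j)(\ell_j-\ell_i)$.
\end{defn}

\begin{lem} \label{l:closed}
Suppose that two test points share exactly the active functions $\{i,j\}$, a window or a link. If this pair is tied at both points, then it is closed.
\end{lem}

\begin{proof}
The affine function $g_j-g_i$ vanishes at the midpoint. By (iii), it does not change sign on a neighborhood of the midpoint in the hyperplane $\ell_i=\ell_j$. So it vanishes on this hyperplane and is a multiple of $\ell_j-\ell_i$. Since $p_i\ne p_j$, equation \eqref{e:deriv} determines the multiple.
\end{proof}

\begin{lem} \label{l:band}
The two windows of a band are not both closed.
\end{lem}

\begin{proof}
Suppose they are. Let $\{a,b\}$ be one of them, and let $\ell_1,\ell_2,\ell_3$ be the functions in the links of the band. Their slopes lie strictly between $p_a$ and $p_b$. Consider a test point of $\{a,b\}$ and a link containing $\ell_i$. By (ii), nearby points where $a$, $b$, and $\ell_i$ are active satisfy
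$$g_a \ \le \ g_i \ \le \ g_b \ = \ g_a\,.$$
These points include an open subset of the flat $a=b=\ell_i$. Hence
$$g_i-g_a \ = \ \alpha_i(\ell_i-a)+\beta_i(b-a)$$
for some constants $\alpha_i$ and $\beta_i$.

In particular, each link is tied at its test point with $\{a,b\}$. The same holds for the other window, so both links are closed by Lemma~\ref{l:closed}. The functions $b-a$, $\ell_1-a$, $\ell_2-a$ are independent, so comparing coefficients in $g_2-g_1$ gives $\alpha_2=\frac12(p_1+p_2)$. The other link gives $\alpha_2=\frac12(p_2+p_3)$. This is impossible, since $p_1\ne p_3$.
\end{proof}

\begin{lem} \label{l:tie}
At each site, at least one of its two windows is tied.
\end{lem}

\begin{proof}
We claim that the forest has an edge from an interior cell $C_k$ of the trap to a lower or upper cell. Suppose not. Since the forest is rooted, Proposition~\ref{p:trap}(2) shows that each interior node is joined to $0$ or $8$ by forest edges within $R$. By symmetry of the argument, say that node $4$ is joined to $0$. Then all nodes of the first octagon are joined within it, so the forest omits exactly one of its edges.

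Let this edge run from $i$ to $j$ in the orientation of the octagon. For fixed small $\eta>0$, sum \eqref{e:shift} over the other seven edges. On the wall between $i$ and $j$, the difference $g_j-g_i$ for this $\eta$ equals
$$\tfrac12\sum_k\big(p_{\,\mathrm{next}(k)}-p_{\,\mathrm{prev}(k)}\big)\,C_k\,,$$
a positive multiple of $\sum\omega_kC_k$. A positive edge has $p_i<p_j$, and a negative edge has $p_i>p_j$. In both cases, Proposition~\ref{p:trap}(3) contradicts monotonicity. This proves the claim.

Suppose the forest joins $C_k$ to a lower cell $L$. By Proposition~\ref{p:trap}, there is a chain of adjacent cells with increasing slopes
$$L,\ \dots,\ a,\ b,\ C_0,\ \dots,\ C_k\,.$$
The site $x$ is a limit of points on each wall of this chain. For the wall between $a$ and $b$, this follows from (iii), using another site of that window. For the other walls, it follows from (i). Therefore
$$g_L(x) \ \le \ g_a(x) \ \le \ g_b(x) \ \le \ g_{C_k}(x)\,.$$
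But $L$ and $C_k$ agree at $x$ when $\eta=0$, so \eqref{e:shift} gives $g_L(x)=g_{C_k}(x)$. Thus $\{a,b\}$ is tied. If the forest instead joins $C_k$ to an upper cell $U$, the chain $C_k,\dots,C_8,c,d,\dots,U$ shows that $\{c,d\}$ is tied.
\end{proof}

\subsection{}

A count of the sites now finishes the proof.

\begin{thm} \label{t:main}
For every $n\ge4$, there is a convex $n$-polytope none of whose projective images has a net.

More generally, there is a constant $c_n$ such that, for each $k\ge1$, some convex $n$-polytope with at most $c_nk$ facets has the following property. However a projective image of it is cut along ridges into at most $k$ connected pieces, some piece unfolds with overlap.
\end{thm}

\begin{proof}
By Proposition~\ref{p:reduce}, it suffices to show that $f_\eta$ has no monotone rooted forest for some small $\eta$. Otherwise, the three lemmas above apply. By Lemma~\ref{l:band}, choose from each band a window that is not closed. These four windows determine six sites. By Lemma~\ref{l:tie}, one of the two windows is tied at each site, so one of the four is tied at two sites. Lemma~\ref{l:closed} makes it closed, a contradiction.
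\end{proof}

\begin{rem}
Cutting every ridge always avoids overlap. So for each $n\ge4$, the largest number of pieces that an $n$-polytope with at most $F$ facets can require has order exactly $F$. This gives the order of growth for the higher-dimensional form of the fewest nets problem \cite{do}.
\end{rem}

\section{Conclusion}

Every unfolding of a non-obtuse polytope is a net, in all dimensions. In contrast, Theorem~\ref{t:main} and the counterexample of Barish \cite{ba} together show that nets can fail to exist in every dimension $n\ge3$. Our construction needs $n\ge4$, where more is true: the affine remedy of \cite{gh} is no longer available, and neither is a projective one.

One weaker form of Shephard's question remains. Ghomi's theorem implies that every combinatorial type of $3$-polytope has some realization with a net. The traps used here depend on the geometry of their octagons, which an arbitrary realization need not preserve, and we have not been able to prove the following:

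\begin{conj}
There is a convex polytope such that no combinatorially equivalent convex polytope has a net.
\end{conj}

\end{document}
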